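\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
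\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Finitely generated unit groups]{Finitely generated unit groups in group rings\\ of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and a number field $F$ the unit group of $\OO_FG$ is finitely generated, and a large part of it is usually generated by bicyclic units. We prove an analogue for infinite groups. Let $G$ be virtually $\Z^d$ and assume that it has a finite subgroup of order at least $d+3$ whose non-trivial elements have finite centralizers. Then $\U(\OO_FG)$ is finitely generated if and only if $K_1(\OO_FG)$ is, and finitely many bicyclic units generate a group containing all stably elementary units of a suitable congruence level. In particular the unit groups of the integral group rings of $\Z[\zeta_n]\rtimes C_n$, for composite $n\geq 6$, and of the wallpaper groups $p6$ and $p6m$ are finitely generated. The main tool is a stability theorem for $K_1$ which needs neither idempotents nor unimodular elements.
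\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, $F$ a number field and $\OO_F$ its ring of integers. If $G$ is finite, then $\U(\OO_FG)$ is an arithmetic group and hence finitely generated. A central problem on group rings is to find generators for it, at least up to finite index \cite[Problem 23]{Sehgal}. The standard approach is to show that the bicyclic units yield enough elementary matrices in each Wedderburn component, and then to use the stability of $K_1$ and its refinements. The work of Ritter and Sehgal \cite{RitterSehgal} and of Jespers and Leal \cite{JespersLeal} led to the following theorem; see \cite{Jespers} for a survey.

\begin{theorem*}
Let $G$ be a finite group without non-abelian fixed point free quotients such that $\Q G$ has no exceptional components. Then the Bass units and the bicyclic units generate a subgroup of finite index in $\U(\Z G)$.
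\end{theorem*}

The exceptional components are certain matrix rings of size $1$ or $2$. B\"achle, Caicedo and Van Gelder \cite{BCV} classified the minimal groups having them over abelian number fields.

For infinite $G$ it is not even clear when a finite generating set exists. Wiechecki \cite{Wiechecki} answered this for nilpotent groups. The other results known to us are negative. Mirowicz \cite{Mirowicz} proved that $\U(\Z D_\infty)$ is not finitely generated, although $K_1(\Z D_\infty)$ is finite, and Gardam \cite{Gardam} proved the same for the units of the Promislow group over $\mathbb F_2$. In all infinite examples with finitely generated unit group that we know from the literature, every unit is the product of a group element and a unit supported on a finite normal subgroup.

The method used for finite groups does not carry over. An order in $M_n(D)$ contains an ideal of finite index of a full matrix ring, whereas the group ring of a virtually abelian group is in general only locally a matrix ring. It has no non-trivial idempotents \cite{CliffSehgal}, so the stability theorems of Bass and Vaserstein give no information on its $\GL_1$. It turns out that the fixed point free groups, which cause difficulties in the finite case, provide a substitute for the missing idempotents.

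\begin{definition*}
A finite subgroup $H$ of an infinite, finitely generated, virtually abelian group $G$ is called fixed point free in $G$ if every non-trivial element of $H$ has finite centralizer in $G$.
\end{definition*}

In this paper we consider groups $G$ which are virtually $\Z^d$ and have a fixed point free subgroup of order at least $d+3$. We prove that \emph{$\U(\OO_FG)$ is finitely generated if and only if $K_1(\OO_FG)$ is finitely generated}, cf.\ Theorem~\ref{main}. We also show that there is an ideal $J$, with $\OO_FG/J$ finitely generated over $\Z$, such that the kernel of $\U(\OO_FG,J)\to K_1(\OO_FG,J)$ lies in a group generated by finitely many bicyclic units. Every finite fixed point free group whose order is composite and different from $4$ is then the point group of a crystallographic group with finitely generated unit group, cf.\ Corollary~\ref{frobenius}. This includes all the critical groups of \cite{BCV}. To our knowledge these are the first infinite groups with non-trivial bicyclic units whose unit group is shown to be finitely generated.

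The proof rests on a stability theorem for automorphism groups of modules which are locally free only outside a closed set $V(\fa)$, cf.\ Theorem~\ref{stability}. Such a module need not have a free summand. We show that stability nevertheless holds if one allows a loss in the power of $\fa$. The reduction of unimodular vectors goes back to Bass \cite{Bass} and Vaserstein \cite{Vaserstein69}, and the use of local bases with denominators to Suslin \cite{Suslin}. Working with all powers of an ideal at once is familiar from pro-excision, which was applied to group rings in \cite{CPT}.

We do not settle the question for all virtually abelian groups. Nor do we give new generators for exceptional components of finite groups: the generators of the arithmetic group $\U(\OO_FG)/\U(\OO_FG,J)$, and those coming from $K_1(\OO_FG,J)$, are not explicit.

\section{Preliminaries}

For a finite subgroup $H$ of $G$ we put $\wt H=\sum_{h\in H}h$, and $\wt h=\wt{\langle h\rangle}$. The \emph{bicyclic units} of $\OO_FG$ are the elements $1+\lambda(1-h)g\wt h$ and $1+\lambda\wt hg(1-h)$, with $\lambda\in\OO_F$, $g,h\in G$ and $h$ of finite order. The group they generate is normalized by $G$. It contains $1+(1-h)x\wt h$ and $1+\wt hx(1-h)$ for all $x\in\OO_FG$.

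Let $J$ be an ideal of a ring $\Lambda$. We write $\GL_k(\Lambda,J)$ for the kernel of $\GL_k(\Lambda)\to\GL_k(\Lambda/J)$, and $\U(\Lambda,J)=\GL_1(\Lambda,J)$. The group generated by the elementary matrices with off-diagonal entry in $J$ is $E_k(J)$, and $E_k(\Lambda,J)$ is its normal closure in $E_k(\Lambda)$. Recall that conjugation by $\GL_k(\Lambda)$ is trivial on $K_1(\Lambda,J)$, and that $K_1(\Lambda,J)\to K_1(\Lambda)\to K_1(\Lambda/J)$ is exact. In any ring,
\begin{equation}\label{comm}
(1+X)(1+Y)=(1+XY)(1+Y)(1+X)\qquad\text{if } X^2=Y^2=YX=0 .
\end{equation}
Applying this to block matrices, we see that $1+XY$ is trivial in $K_1(\Lambda,J)$ whenever $X$ and $Y$ are rectangular matrices over $\Lambda$ and $J$ with $YX=0$.

\begin{theorem}[Bass, Vaserstein \cite{Bass,Vaserstein69,Vaserstein81}]\label{BV}
Let $\Lambda$ be a module-finite algebra over a commutative Noetherian ring of Krull dimension $\delta\geq1$. Let $J$ be an ideal of $\Lambda$ and $k\geq\delta+2$. Then $\GL_k(\Lambda,J)\to K_1(\Lambda,J)$ is surjective with kernel $E_k(\Lambda,J)$. Moreover $E_k(\Lambda,J^2)\subseteq E_k(J)$.
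\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{GLL}}]\label{GLL}
Let $R$ be a commutative Noetherian ring and $Z$ a constructible subset of $\mathbb A^N_R$ with $\dim Z<N$. Assume that every fibre of $\mathbb A^N_R\to\Spec R$ has a rational point outside $Z$. Then some section $\Spec R\to\mathbb A^N_R$ avoids $Z$.
\end{theorem}

\begin{theorem}[{\cite[\S1]{CHR}}]\label{CHR}
Let a finite group $H$ act on a commutative ring $S$. Assume that for every $h\neq1$ the elements $h(s)-s$ generate the unit ideal. Then $S$ is projective of rank $|H|$ over $S^H$, the skew group ring $S*H$ equals $\End_{S^H}(S)$, and the trace $\tr\colon S\to S^H$ is surjective.
\end{theorem}

We need two consequences of well-known results.

\begin{lemma}\label{arith}
Let $\Lambda$ be a ring which is finitely generated as a $\Z$-module and let $k\geq1$. Every subgroup $L$ of $\GL_k(\Lambda)$ containing the kernel of $\GL_k(\Lambda)\to K_1(\Lambda)$ is finitely presented.
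\end{lemma}

\begin{proof}
Let $\OO$ be the image of $\Lambda$ in the quotient of $\Q\otimes\Lambda$ by its radical. The kernel of $\GL_k(\Lambda)\to\GL_k(\OO)$ is an extension of a finitely generated nilpotent group by a finite normal subgroup, so all its subgroups are finitely presented. The group $\SL_k(\OO)$ of elements of reduced norm one is finitely presented \cite[Theorem 4.2]{PR}, and $\GL_k(\OO)/\SL_k(\OO)$ is finitely generated abelian. So it is enough to show that the image of $L$ contains a subgroup of finite index of $\SL_k(\OO)$.

For some $N\geq1$ the ideal $N\Lambda$ is torsion-free, and hence a full lattice in $\Q\otimes\Lambda$. By the Wedderburn--Malcev theorem there is therefore an $m\geq1$ such that the inclusion $m\OO\to\OO$ lifts to a homomorphism of non-unital rings $m\OO\to\Lambda$. Adjoining an identity gives a homomorphism $\OO_1=\Z\oplus m\OO\to\Lambda$, where $\OO_1$ is an order in $\Q\times\Q\OO$. The kernel of the reduced norm on $K_1(\OO_1)$ is finite \cite[Theorem 2.5]{Oliver}. Thus a subgroup of finite index of $\SL_k(\OO)\cap\GL_k(\OO,m\OO)$ is trivial in $K_1(\OO_1)$, and its lift to $\GL_k(\Lambda)$ lies in $L$.
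\end{proof}

\begin{proposition}\label{K1}
Let $G$ be a finitely generated virtually abelian group in which every non-trivial element of finite order has finite centralizer. Then $K_1(\OO_FG)$ is finitely generated.
\end{proposition}

\begin{proof}
Every infinite virtually cyclic subgroup of $G$ is isomorphic to $\Z$ or $D_\infty$. As $\OO_F$ is regular, the Nil terms of these groups vanish \cite{Bass,Waldhausen}. The Farrell--Jones conjecture holds for $G$ \cite{BFL}, so the transitivity principle \cite{LR} gives $K_1(\OO_FG)\cong H_1^G(\underline EG;\mathbf K_{\OO_F})$. There is a finite model for $\underline EG$. For a finite group $E$, the group $K_q(\OO_FE)$ is finitely generated for $q\leq1$ and zero for $q\leq-2$ \cite{Bass,Carter}. The equivariant Atiyah--Hirzebruch spectral sequence now gives the result.
\end{proof}

\section{Automorphism groups of lattices without free summands}\label{lattices}

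\begin{notation}\label{setting}
Let $R$ be a finitely generated commutative domain of Krull dimension $\delta\geq2$, let $\fa$ be a non-zero ideal and put $W=\Spec R\setminus V(\fa)$. Let $B$ be an $R$-algebra which is finitely generated and torsion-free as an $R$-module. A \emph{lattice of rank $n$} is a finitely generated right $B$-module $P$, torsion-free over $R$, with $P_\fp\cong B_\fp^n$ for all $\fp\in W$. All homomorphisms are $B$-linear and $P^*=\Hom(P,B)$.

For $y\in P$ and $\psi\in P^*$ we denote by $y\psi$ the map $x\mapsto y\psi(x)$, and we put $y^\perp=\{\psi\in P^*\mid\psi(y)=0\}$. For $a\geq0$ let
\[T_a(P)=\langle\, 1+ty\psi\mid t\in\fa^a,\ y\in P,\ \psi\in y^\perp\rangle .\]
This is a normal subgroup of $\Aut(P)$ contained in $1+\fa^a\End(P)$.

For $y_1,\dots,y_j\in P$ let $\fo(y_1,\dots,y_j)$ be the image of the evaluation map $P^*\to B^j$. The tuple is \emph{$W$-unimodular} if this map is surjective at all $\fp\in W$. Similarly $\psi\in P^*$ is $W$-unimodular if $\psi\colon P\to B$ is surjective at all $\fp\in W$. In this case $\ker\psi$ is a lattice of rank $n-1$, because $B_\fp$ is semilocal.
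\end{notation}

\begin{remark}\label{basic}
If $M\subseteq M'$ are finitely generated $R$-modules which agree at all $\fp\in W$, then $\fa^cM'\subseteq M$ for some $c$. For example, given a lattice $P$ and a finitely generated $B$-module $M$, there is a $c$ such that every element of $\fa^c\Hom(P,M)$ is a sum of maps $y\psi$ with $y\in M$ and $\psi\in P^*$. So if $P'$ is another lattice, there is a $c$ such that $1+D\in T_a(P\oplus P')$ for all $a$ and all $D\in\fa^{a+c}\Hom(P,P')$.
\end{remark}

\emph{For the rest of this section $P$ is a lattice of rank $n\geq\delta+2$.} We start with a general position lemma.

\begin{lemma}\label{general}
Let $\omega\in P$ and $l\geq0$.
\begin{enumerate}
\item The coset $\omega+\fa^lP$ contains a $W$-unimodular element.
\item Let $y_1,y_2\in P$ be $W$-unimodular and $z_1,z_2\in P$. Then $\omega+\fa^lP$ contains an element $w$ such that both pairs $(y_i,w-z_i)$ are $W$-unimodular.
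\item Let $\psi\in P^*$ and $(v,r)\in P\oplus B$ be $W$-unimodular and assume $\psi(\omega)=0$. Then $\omega+\fa^l\ker\psi$ contains an element $w$ such that $v+wr$ is $W$-unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=P$ in (1) and (2), and $L=\ker\psi$ in (3). Let $p_1,\dots,p_N$ generate $\fa^lL$ over $R$ and write $w=\omega+\sum t_ip_i$. The points of $\mathbb A^N_W$ at which the required unimodularity fails form a closed subset $Z$ of $\mathbb A_W^N$. We check the hypotheses of Theorem~\ref{GLL}.

Let $\kappa$ be an extension of the residue field of some $\fp\in W$. As $t$ runs through $\kappa^N$, the element $w$ runs through $L\otimes_R\kappa$. A $j$-tuple in $P\otimes_R\kappa$ is unimodular if and only if the induced map $V^j\to P\otimes_BV\cong V^n$ is injective for every simple left $B\otimes_R\kappa$-module $V$. So $w$ is bad if and only if there are $V$ and $0\neq\xi\in V$ such that, in the three cases respectively,
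\[w\otimes\xi=0,\qquad (w-z_i)\otimes\xi\in y_i\otimes V\ \text{ for some } i,\qquad w\otimes r\xi=-v\otimes\xi .\]
In the last case $r\xi\neq0$, since $(v,r)$ is unimodular. For every non-zero $\xi'\in V$ the map $w\mapsto w\otimes\xi'$ is onto $L\otimes_BV$. Hence, for fixed $\xi$ and $i$, the solutions $w$ form an empty set or an affine subspace of codimension at least $(n-1)m$, where $m=\dim_\kappa V$.

Take $\kappa$ algebraically closed and let $\xi$ vary in the projective space of $V$. We find that the fibres of $Z$ have codimension at least $(n-1)m-(m-1)\geq n-1>\delta$. Thus $\dim Z<N$, and the fibres over infinite residue fields have rational points outside $Z$.

Now let $\kappa$ be a finite residue field. The proportion of $w$ which are bad for a given $V$ is at most $2|V|^{2-n}<1$. This condition only depends on the image of $w$ in $L/L\operatorname{Ann}_B(V)$. By the Chinese remainder theorem these images can be chosen independently for the different $V$, so a good $w$ exists.
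\end{proof}

A \emph{frame} of $P$ with denominator $0\neq f\in\fa$ consists of $y_1,\dots,y_n\in P$ and $\psi_1,\dots,\psi_n\in P^*$ such that $\psi_i(y_i)=f$, $\psi_i(y_j)=0$ for $i\neq j$, and $\sum y_i\psi_i=f$. Clearing denominators in a basis of $P_\fp$ and its dual basis, for $\fp\in W$, gives a frame with $f\notin\fp$. A set of frames \emph{covers} $W$ if no $\fp\in W$ contains all their denominators. As $R$ is a Noetherian Jacobson ring, it suffices to check this for maximal ideals, and every covering set has a finite covering subset.

\begin{lemma}\label{frames}
\begin{enumerate}
\item There is a finite set of frames covering $W$ all of whose functionals $\psi_i$ are $W$-unimodular.
\item Given frames covering $W$ and $l\geq0$, there is an $a$ such that $T_a(P)$ is contained in the group generated by the elements $1+f^ly_i\rho\psi_j$ of these frames, with $i\neq j$ and $\rho\in B$.
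\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\fm\in W$ be maximal and choose $\psi_1,\dots,\psi_n\in P^*$ forming a basis at $\fm$. Apply Lemma~\ref{general}(1) to the $B^{\rm op}$-lattice $P^*$ and the ideal $\fa\fm$. This changes each $\psi_i$ modulo $\fm P^*$ into a functional which is unimodular on $W\setminus\{\fm\}$, and hence on $W$. Now clear denominators in the dual basis of $P_\fm$.

(2) Consider one frame. The rule $1+f(\rho_{ij})\mapsto1+\sum y_i\rho_{ij}\psi_j$ is a homomorphism $\GL_n(B,fB)\to\Aut(P)$. Let $\psi(y)=0$. The column $X=(\psi_i(y))_i$ and the row $Y=(\psi(y_j))_j$ satisfy $YX=f\psi(y)=0$. So $1+f^{2l+2}XY$ is trivial in $K_1(B,f^{2l+2}B)$, and by Theorem~\ref{BV} it lies in $E_n(f^{l+1}B)$. Its image is $1+f^{2l+3}y\psi$, which is therefore a product of elements $1+f^ly_i\rho\psi_j$.

Choose $a$ such that $\fa^a$ is contained in the ideal generated by the elements $f^{2l+3}$. Since $t\mapsto1+ty\psi$ is a homomorphism on the additive group of $R$, the result follows.
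\end{proof}

\begin{proposition}\label{fg}
Assume that $R/\fa$ is finitely generated as a $\Z$-module. For every $a$ there is a $b$ such that $T_b(P)$ is contained in a finitely generated subgroup of $T_a(P)$.
\end{proposition}

\begin{proof}
Let $\psi\in P^*$ be $W$-unimodular and $L=\ker\psi$. By Lemma~\ref{frames} it is enough to find a finitely generated subgroup of $T_a(P)$ containing $1+z\psi$ for all $z\in\fa^aL$.

Consider the maps $ty\chi$ with $t\in\fa^a$, $y\in L$ and $\chi\in y^\perp$. Let $\mathcal J$ be the non-unital subring of $\End(L)$ generated by their restrictions. It is an $R$-module. For $\fp\in W$ the ring $\mathcal J_\fp$ contains the off-diagonal matrix units of $\End(L_\fp)\cong M_{n-1}(B_\fp)$, and hence the identity. So $\mathcal J$ contains the scalars $\fa^c$ for some $c$.

As $R/\fa^c$ is finitely generated over $\Z$, each of the finitely many ring generators $x_i$ of $R$ has a monic integral polynomial $p_i$ with $t_i=p_i(x_i)\in\fa^c$. Then $R$, and so $\fa^aL$, is a finitely generated module over $R'=\Z[t_1,t_2,\dots]$.

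Choose finitely many maps $ty\chi$ as above whose restrictions generate a ring containing all $t_i$. Let $\Gamma\leq T_a(P)$ be generated by the corresponding elements $g=1+ty\chi$ and by the elements $1+z\psi$, for $z$ in a finite generating set of the $R'$-module $\fa^aL$. We have $g(1+z\psi)g^{-1}=1+g(z)\psi$. Hence the additive group $\{z\in L\mid1+z\psi\in\Gamma\}$ is stable under the chosen maps. So it is an $R'$-module and contains $\fa^aL$.
\end{proof}

The next lemma makes the constants below independent of the choices made in general position arguments.

\begin{lemma}\label{perturb}
Let $\omega\in P^j$ be $W$-unimodular with $\fa^cB^j\subseteq\fo(\omega)$. Then $\fo(y)=\fo(\omega)$ for every $W$-unimodular $y\in\omega+\fa^{c+1}P^j$. If $j=1$, then for every $a$ there is an $N$ such that $y^\perp\cap\fa^NP^*\subseteq\fa^ay^\perp$ for all these $y$.
\end{lemma}

\begin{proof}
We have $\fo(y)\subseteq\fo(\omega)\subseteq\fo(y)+\fa\fo(\omega)$. The module $\fo(\omega)/\fo(y)$ is annihilated by a power of $\fa$, so it is zero.

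For $j=1$, the exact sequence $0\to y^\perp\to P^*\to\fo(\omega)\to0$ shows that $(y^\perp\cap\fa^NP^*)/\fa^Ny^\perp$ is the image of $\Tor_1^R(R/\fa^N,\fo(\omega))$. The Artin--Rees lemma, applied to a fixed free presentation of $\fo(\omega)$, shows that the map from this group to $\Tor_1^R(R/\fa^a,\fo(\omega))$ is zero for large $N$.
\end{proof}

Let $Q=P\oplus B$ and $e=(0,1)\in Q$. We identify $g\in\Aut(P)$ with $g\oplus1\in\Aut(Q)$. For $w\in P$ and $\varphi\in P^*$ define automorphisms of $Q$ by
\[\alpha(w)(v,r)=(v+wr,r),\qquad\beta(\varphi)(v,r)=(v,r+\varphi(v)).\]
For $g\in\Aut(P)$ we have $g\alpha(w)=\alpha(gw)g$ and $\beta(\varphi)g=g\beta(\varphi g)$. By \eqref{comm},
\begin{equation}\label{ab}
\alpha(w)\beta(\varphi)=(1+w\varphi)\,\beta(\varphi)\alpha(w)\qquad\text{if }\varphi(w)=0 .
\end{equation}
Suppose that $x=(v,r)\in Q$, $y=v+wr$ and $\varphi(y)=1-r$. Then
\begin{equation}\label{h}
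h_x(w,\varphi)=\alpha(-y)\beta(\varphi)\alpha(w)
\end{equation}
maps $x$ to $e$.

\begin{proposition}\label{inj}
For every $a$ there is a $b$ such that $\Aut(P)\cap T_b(Q)\subseteq T_a(P)$.
\end{proposition}

\begin{proof}
Take frames as in Lemma~\ref{frames}(1) and let $\psi_1,\dots,\psi_q$ be the list of all their functionals. Let $F_b$ be the group generated by the $\alpha(w)$ with $w\in\fa^bP$ and the $\beta(\rho\psi_i)$ with $\rho\in\fa^bB$. Each frame extends to a frame of $Q$ by adding the vector $(0,f)$ and the projection to $B$. By Lemma~\ref{frames}(2) and \eqref{ab}, every $F_b$ contains some $T_{b'}(Q)$. So it suffices to find $b$ with $\Aut(P)\cap F_b\subseteq T_a(P)$.

By Lemma~\ref{general}(3) there are $W$-unimodular elements $\omega_i\in\ker\psi_i$. By Lemma~\ref{general}(2) there are, for all $i$ and $j$, elements $\omega_{ij}$ such that the pairs $(\omega_i,\omega_{ij}-\omega_i)$ and $(\omega_j,\omega_{ij}-\omega_j)$ are $W$-unimodular. Let $\Omega$ be the set of all $\omega_i$ and $\omega_{ij}$. Choose $c$ such that Lemma~\ref{perturb} applies to these pairs and to all elements of $\Omega$. Say that $y\in P$ is \emph{close} to $\omega\in\Omega$ if it is $W$-unimodular and lies in $\omega+\fa^{c+1}P$. Choose $N\geq a$ as in Lemma~\ref{perturb} for all $\omega\in\Omega$, and put $b=N+c+1$.

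Let $\mathcal X$ be the set of $W$-unimodular elements of $e+\fa^bQ$. It is stable under $F_b$. Let $\mathcal S$ be the group of automorphisms of $Q$ which fix $e$ and induce an element of $T_a(P)$ on $Q/eB=P$. It contains $T_a(P)$ and all $\beta(\varphi)$. We shall attach to each $x\in\mathcal X$ a right coset $\theta(x)$ of $\mathcal S$.

Let $x=(v,r)\in\mathcal X$ and let $w\in P$ be such that $y=v+wr$ is close to an element of $\Omega$. Note that $w\equiv y$ modulo $\fa^bP$. As $1-r\in\fa^N\fo(y)$, there is a $\varphi\in\fa^NP^*$ with $\varphi(y)=1-r$. Only such $w$ and $\varphi$ are considered below.

\emph{Step 1: the coset $\mathcal Sh_x(w,\varphi)$ does not depend on $\varphi$.} If $\varphi'$ is another choice, then $\chi=\varphi'-\varphi\in y^\perp\cap\fa^NP^*\subseteq\fa^ay^\perp$. By \eqref{ab},
\[h_x(w,\varphi')h_x(w,\varphi)^{-1}=\alpha(-y)\beta(\chi)\alpha(y)=(1-y\chi)\beta(\chi)\in\mathcal S .\]

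\emph{Step 2: if $y=v+wr$ is close to $\omega_i$ and $y'=v+w'r$ is close to $\omega_j$, then $w$ and $w'$ give the same coset.} By Lemma~\ref{general}(2) there is a $w''\in\omega_{ij}+\fa^{c+1}P$ such that $(y,w''-w)$ and $(y',w''-w')$ are $W$-unimodular. Put $z=w''-w$. Then $y''=v+w''r=y+zr$ is close to $\omega_{ij}$. By symmetry it is enough to compare $w$ with $w''$.

Lemma~\ref{perturb} gives $\fa^cB^2\subseteq\fo(y,z)$. Hence there is a $\varphi\in\fa^Nz^\perp$ with $\varphi(y)=1-r$, and then also $\varphi(y'')=1-r$. The element $\tau=1+z\varphi$ lies in $T_a(P)$ and satisfies $\tau y''=y+z$. By \eqref{ab},
\[h_x(w'',\varphi)=\alpha(-y'')\,\tau^{-1}\alpha(z)\beta(\varphi)\alpha(w)=\tau^{-1}\alpha(z-\tau y'')\beta(\varphi)\alpha(w)=\tau^{-1}h_x(w,\varphi).\]

By Lemma~\ref{general}(3), for each $i$ there is a $w\in\ker\psi_i$ with $v+wr$ close to $\omega_i$. So we may define $\theta(x)$ to be the common coset of Step 2. As $h_e(\omega_1,0)=1$, we have $\theta(e)=\mathcal S$.

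\emph{Step 3: $\theta(\gamma x)\gamma=\theta(x)$ for all $\gamma\in F_b$ and $x\in\mathcal X$.} It suffices to check this on generators. For $\gamma=\alpha(u)$ it follows from $h_{\gamma x}(w,\varphi)\gamma=h_x(w+u,\varphi)$.

Let $\gamma=\beta(\chi)$ with $\chi=\rho\psi_i$, so that $\gamma x=(v,r')$ with $r'=r+\chi(v)$. Choose $w\in\ker\psi_i$ with $y=v+wr$ close to $\omega_i$, and choose $\varphi$ for $x$ and $w$. Then $\tau=1+w\chi\in T_b(P)$, and $v+wr'=\tau y$ is also close to $\omega_i$. The functional $\varphi'=(\varphi-\chi)\tau^{-1}$ lies in $\fa^NP^*$ and satisfies $\varphi'(\tau y)=1-r'$. By \eqref{ab},
\[h_{\gamma x}(w,\varphi')\gamma=\alpha(-\tau y)\beta(\varphi')\,\tau\,\beta(\chi)\alpha(w)=\tau\,h_x(w,\varphi),\]
as required.

Finally, an element $g\in\Aut(P)\cap F_b$ fixes $e$. Step 3 gives $\mathcal Sg=\mathcal S$, that is, $g\in T_a(P)$.
\end{proof}

\begin{lemma}\label{surj}
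For every $a$ there is a $b$ with the following property. If $g\in\Aut(Q)$ is congruent modulo $\fa^b\End(Q)$ to $u\oplus1$ for some $u\in\End(P)$, then $g\in T_a(Q)\Aut(P)$.
\end{lemma}

\begin{proof}
Choose a $W$-unimodular $\psi\in P^*$ and, by Lemma~\ref{general}(3), a $W$-unimodular $\omega\in\fa^a\ker\psi$. Let $c\geq a$ satisfy $\fa^cB\subseteq\fo(\omega)$ and put $b=a+c+1$. Write $x=ge=(v,r)$. By Lemma~\ref{general}(3) there is a $w\in\omega+\fa^{c+1}P$ such that $y=v+wr$ is $W$-unimodular. By Lemma~\ref{perturb} there is a $\varphi\in\fa^aP^*$ with $\varphi(y)=1-r$. As $w,y\in\fa^aP$, the element $h=h_x(w,\varphi)$ lies in $T_a(Q)$.

Now $hg$ fixes $e$, so $hg=\beta(\varphi')g'$ with $g'\in\Aut(P)$ and $\varphi'\in P^*$. Since $hg\equiv u\oplus1$ modulo $\fa^a\End(Q)$, we have $\varphi'\in\fa^aP^*$, and so $\beta(\varphi')\in T_a(Q)$.
\end{proof}

We can now prove the stability theorem.

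\begin{theorem}\label{stability}
Let $P$ be a lattice of rank at least $\delta+2$, let $P'$ be any lattice and put $M=P\oplus P'$. For every $a$ there is a $b\geq a$ such that:
\begin{enumerate}
\item $\Aut(P)\cap T_b(M)\subseteq T_a(P)$;
\item if $g\in\Aut(M)$ is congruent modulo $\fa^b\End(M)$ to $u\oplus1$, with $u\in\End(P)$, then $g\in T_a(M)g'$ for some $g'\in\Aut(P)$. In particular $g'\equiv u$ modulo $\fa^a\End(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $P'=B^j$ this follows by induction from Proposition~\ref{inj} and Lemma~\ref{surj}. In general fix a surjection $X_0\colon B^{j_0}\to P'$.

(1) Let $\pi=1\oplus X_0\colon\wt M=P\oplus B^{j_0}\to M$ and $L=\ker\pi$. Write $g\in\Aut(P)\cap T_b(M)$ as a product of generators $1+ty\psi$. Replace each by $1+t\wt y(\psi\pi)$, where $\pi\wt y=y$. This gives a $\gamma\in T_b(\wt M)$ which induces $g\oplus1$ on $M$ and is the identity on $L$. The automorphism $g\oplus1$ of $\wt M$ has the same two properties. So $\gamma^{-1}(g\oplus1)=1+D$ with
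\[D\in\Hom(M,L)\pi\cap\fa^b\End(\wt M).\]
Let $b'$ be given. If $b$ is large enough, the Artin--Rees lemma and Remark~\ref{basic} show that $D$ is a sum of maps $tz(\psi\pi)$ with $t\in\fa^{b'}$, $z\in L$ and $\psi\in M^*$. All products of two such maps vanish, so $1+D\in T_{b'}(\wt M)$. Thus $g\oplus 1\in T_{b'}(\wt M)$ and the free case applies.

(2) Let $s_1,\dots,s_m$ generate $\fa$ and put $j=mj_0$. For a large integer $l$ let
\[X=(s_1^lX_0,\dots,s_m^lX_0)\colon B^j\to P'.\]
Note that $j$ does not depend on $l$. By Remark~\ref{basic}, for $b$ large enough every element of $\fa^b\Hom(M,P')$ has the form $XY$ with $Y\in\fa^l\Hom(M,B^j)$. So on $P\oplus P'\oplus B^j$ we can write $g\oplus1$ as the first of the following matrices:
\[\begin{pmatrix}g_{11}&g_{12}&0\\XY_1&1+XY_2&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}g_{11}&g_{12}&0\\0&1&-X\\Y_1&Y_2&1\end{pmatrix},\qquad
\begin{pmatrix}g_{11}&0&g_{12}X\\0&1&0\\Y_1&0&1+Y_2X\end{pmatrix}.\]
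Each matrix is obtained from the previous one by elementary block operations with blocks $\pm Y_1$, $\pm Y_2$, $\pm X$, $\pm g_{12}$. By Remark~\ref{basic} the three matrices are congruent modulo $T_{l-c}(M\oplus B^j)$, for a constant $c$.

The last matrix is an automorphism of $P\oplus B^j$ congruent to $u\oplus1$ modulo $\fa^l$. Let $b'$ be given. For $l$ large, the free case of (2) gives a $g'\in\Aut(P)$ with $gg'^{-1}\in\Aut(M)\cap T_{b'}(M\oplus B^j)$. For $b'$ large, this group lies in $T_a(M)$ by the free case of (1).
\end{proof}

\section{Group rings with a fixed point free subgroup}

We first deduce a finite generation theorem for algebras which are locally matrix rings.

\begin{theorem}\label{ring}
With Notation~\ref{setting}, assume that $R/\fa$ is finitely generated as a $\Z$-module. Let $P$ be a lattice of rank at least $\delta+2$ and let $\Lambda$ be an $R$-subalgebra of $\End(P)$ with $\Lambda_\fp=\End(P)_\fp$ for all $\fp\in W$.
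\begin{enumerate}
\item For every $a$ there is an ideal $J=\fa^m\Lambda$ such that the kernel of $\U(\Lambda,J)\to K_1(\Lambda,J)$ is contained in a finitely generated subgroup of $T_a(P)$.
\item $\U(\Lambda)$ is finitely generated if and only if $K_1(\Lambda)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k=\delta+2$ and view $\GL_k(\Lambda)$ inside $\Aut(P^k)$. By Remark~\ref{basic} there is a $c$ such that $\fa^c\End(P)\subseteq\Lambda$, such that $E_k(\fa^{b+c}\Lambda)\subseteq T_b(P^k)$ for all $b$, and such that every element of $\fa^c$ has the form $\sum\chi_i(z_i)$ with $\chi_i\in P^*$ and $z_i\in P$. If $g\in\Lambda\cap\Aut(P)$, then $g^{-1}$ is integral over $R$, and so lies in $R[g]$. Hence $\Lambda\cap\Aut(P)=\U(\Lambda)$, and in particular $T_c(P)\subseteq\U(\Lambda)$.

(1) By Proposition~\ref{fg} and Theorem~\ref{stability}(1) there is a $b$ such that $\Aut(P)\cap T_b(P^k)$ lies in a finitely generated subgroup of $T_a(P)$. Take $m=2(b+c)$. By Theorem~\ref{BV}, an element of the kernel lies in $E_k(\Lambda,J)\subseteq E_k(\fa^{b+c}\Lambda)\subseteq T_b(P^k)$.

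(2) Assume that $K_1(\Lambda)$ is finitely generated and take $J=\fa^m\Lambda$ as in (1), for $a=c$. The group $E_k(\Lambda)$ is finitely generated, because $\Lambda$ is a finitely generated ring and $k\geq3$. Its quotient $E_k(\Lambda/J)$ is finitely presented, by Theorem~\ref{BV} and Lemma~\ref{arith}. So $E_k(\Lambda)\cap\GL_k(\Lambda,J)$ is the normal closure in $E_k(\Lambda)$ of a finite set, and its image in $K_1(\Lambda,J)$ is finitely generated. By Theorem~\ref{BV} this image is the kernel of $K_1(\Lambda,J)\to K_1(\Lambda)$. Thus $K_1(\Lambda,J)$ is a finitely generated abelian group. Together with (1), this shows that $\U(\Lambda,J)$ is contained in a finitely generated subgroup of $\U(\Lambda)$.

It remains to show that the image $\overline{\U}$ of $\U(\Lambda)$ in $\U(\Lambda/J)$ is finitely generated. Take $b$ as in Theorem~\ref{stability} for $M=P^k$ and $a=m+c$. Let $L$ be the preimage of $\overline{\U}$ in $\U(\Lambda/\fa^b\Lambda)$. Suppose that $u\in\Lambda$ is a unit modulo $\fa^b\Lambda$ with trivial class in $K_1(\Lambda/\fa^b\Lambda)$. By Theorem~\ref{BV} there is a $g\in E_k(\Lambda)$ congruent to $u\oplus1$ modulo $\fa^b$. Theorem~\ref{stability}(2) gives a $g'\in\Aut(P)$ with $g'-u\in\fa^{m+c}\End(P)\subseteq J$. So $g'\in\U(\Lambda)$, and the class of $u$ lies in $L$. By Lemma~\ref{arith} the group $L$ is finitely generated, and so is its quotient $\overline{\U}$.

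For the converse we first check that $T_{3c}(P^k)$ is trivial in $K_1(\Lambda)$. It is generated by elements $1+t_1t_2t_3y\psi$ with $t_i\in\fa^c$ and $\psi(y)=0$. Write $t_3=\sum\chi_i(z_i)$. The block row $X=(t_1y\chi_i)_i$ and the block column $Y=(t_2z_i\psi)_i$ are matrices over $\Lambda$, with $XY=t_1t_2t_3y\psi$ and $YX=0$. This proves the claim.

Now take $b$ as in Theorem~\ref{stability} for $M=P^k$ and $a=3c$. Every element of the kernel of $K_1(\Lambda)\to K_1(\Lambda/\fa^b\Lambda)$ is represented in $\GL_k(\Lambda,\fa^b\Lambda)$, and hence by a unit of $\Lambda$. The group $K_1(\Lambda/\fa^b\Lambda)$ is finitely generated by Theorem~\ref{BV} and Lemma~\ref{arith}. So if $\U(\Lambda)$ is finitely generated, then so is $K_1(\Lambda)$.
\end{proof}

From now on $G$ has a normal subgroup $A\cong\Z^d$ of finite index, with $d\geq1$, and $H$ is a fixed point free subgroup of $G$ of order $n\geq d+3$. Let $\Lambda=\OO_FG$ and $S=\Z A$, and let $R=S^G$ be the ring of invariants under conjugation. Then $R$ is a finitely generated domain of dimension $\delta=d+1$. It is central in $\Lambda$, and $\Lambda$ is a finitely generated torsion-free $R$-module.

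For $1\neq h\in H$ let $I_h$ be the ideal of $S$ generated by the elements $hsh^{-1}-s$. Then $S/I_h$ is the group ring of $A/[A,h]$, a finite group since $h$ has finite centralizer. Put
\[\fa=R\cap\bigcap_{h\neq1}I_h,\qquad P=\Lambda\wt H,\qquad B=\End_\Lambda(P),\]
with $B$ acting on the right. The ring $R/\fa$ is finitely generated as a $\Z$-module. In particular $\fa\neq0$.

\begin{lemma}\label{local}
The $B$-module $P$ is a lattice of rank $n$, and $\Lambda\to\End_B(P)$ is injective and bijective at all $\fp\in W$. For every $\fp\in W$ there is an $s\in S_\fp$ with $\tr(s)=\sum_{h\in H}hsh^{-1}=1$.
\end{lemma}

\begin{proof}
Let $\fp\in W$. Theorem~\ref{CHR} applies to $S_\fp$ and gives the last statement. As $S_\fp^H$ is semilocal, $S_\fp$ is free of rank $n$ over it. Hence $\Z[AH]_\fp=S_\fp*H$ is isomorphic, as a left module, to the sum of $n$ copies of $S_\fp\cong\Z[AH]_\fp\wt H$. Since $\Lambda$ is free over $\Z[AH]$, we get $\Lambda_\fp\cong P_\fp^n$ as left $\Lambda_\fp$-modules. Therefore $P_\fp\cong\Hom_{\Lambda_\fp}(\Lambda_\fp,P_\fp)\cong B_\fp^n$, and $\Lambda_\fp=\End_{B_\fp}(P_\fp)$ by Morita theory. Injectivity follows by taking $\fp=0$.
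\end{proof}

\begin{proposition}\label{bicyclic}
The group $\mathcal B$ generated by the bicyclic units of $\OO_FG$ contains $T_a(P)$ for some $a$.
\end{proposition}

\begin{proof}
Let $y_0=\wt H\in P$. Define $\psi_0\in P^*$ by letting $\psi_0(p)\in B$ be right multiplication by $p$. Then $p\psi_0$ is the element $p$ of $\Lambda\subseteq\End(P)$, and $y_0(\psi_0x)=\wt Hx$ for $x\in\Lambda$.

Let $\fp\in W$ and let $s\in S_\fp$ have trace $1$. Then $\psi_0(s\wt H)=1$, so $\psi_0$ is $W$-unimodular and $P_\fp^*=\psi_0\Lambda_\fp$. If $p\in\ker\psi_0$, then $\wt Hp=0$. If $q=y_0\psi$ with $\psi\in y_0^\perp$, then $q\in\wt H\Lambda_\fp$ and $q\wt H=0$. In these two cases
\[p=\sum_{h\in H}(h-1)sh^{-1}p,\qquad q=\sum_{h\in H}qh^{-1}s(h-1).\]
By Remark~\ref{basic} there is thus a $c$ with
\[\fa^c\ker\psi_0\subseteq\sum_h(1-h)\Lambda\wt H,\qquad\fa^cy_0y_0^\perp\subseteq\sum_h\wt H\Lambda(1-h).\]
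Since $\wt H$ is a left and a right multiple of $\wt h$, and $\mathcal B$ is normal in $\mathcal BG$, it follows that
\begin{equation}\label{radicals}
1+\fa^c(\ker\psi_0)\psi_0\subseteq\mathcal B\quad\text{and}\quad1+\fa^cyy^\perp\subseteq\mathcal B\quad\text{for all }y=\gamma y_0,\ \gamma\in\mathcal BG .
\end{equation}

Let $\fm\in W$ be maximal and suppose that $\psi_0(y)$ is a unit of $B_\fm$ for such a $y$. Then $P_\fm=(\ker\psi_0)_\fm\oplus yB_\fm$. So there is a frame with $f\notin\fm$, $y_n\in yB$ and $\psi_n\in R\psi_0$, and with $y_i\in\ker\psi_0$ and $\psi_i\in y^\perp$ for $i<n$. By \eqref{radicals}, the group $\mathcal B$ contains $1+f^cy_i\rho\psi_j$ if exactly one of $i,j$ equals $n$. By \eqref{comm} it then contains $1+f^{2c+1}y_i\rho\psi_j$ for all $i\neq j$. In view of Lemma~\ref{frames}(2), it remains to find a suitable $\gamma$ for each $\fm$.

If $\gamma\in\Z[AH]$, then $\gamma y_0=s\wt H$ with $s\in S$, and $\psi_0(\gamma y_0)$ is right multiplication by $\tr(s)$. So it is enough that $\tr(s)$ is a unit of $S_\fm^H$.

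Assume first that $G=AH$ and $F=\Q$. Then $R=S^H$ and the trace is surjective at $\fm$. As $A$ spans $S$, some $\gamma\in A$ has $\tr(\gamma)\notin\fm$. This proves the proposition in this case, in which $P\cong S$ and $B=S^H$. Denote the corresponding ideal of $S^H$ by $\fa_0$.

In general, let $\mathfrak n_1,\dots,\mathfrak n_l$ be the maximal ideals of $S^H$ lying over $\fm$. They do not contain $\fa_0$, because $\fa\subseteq\fa_0$. By the first case, $\mathcal B$ contains a group $T_a(S)\subseteq\U(\Z[AH])$, formed with respect to $\fa_0$. Using frames at the $\mathfrak n_i$ and the Chinese remainder theorem, we see that $T_a(S)$ maps onto $\prod_i\SL(S/\mathfrak n_iS)$. On each vector space $S/\mathfrak n_iS$ the trace is a non-zero functional. So some $\gamma\in T_a(S)$ maps $1\in S$ to an element whose trace lies in no $\mathfrak n_i$, as required.
\end{proof}

\begin{theorem}\label{main}
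Let $F$ be a number field and $G$ a group which is virtually $\Z^d$, with $d\geq1$. Assume that $G$ has a fixed point free subgroup of order at least $d+3$.
\begin{enumerate}
\item There is an ideal $J$ of $\OO_FG$, with $\OO_FG/J$ finitely generated as a $\Z$-module, such that the kernel of $\U(\OO_FG,J)\to K_1(\OO_FG,J)$ is contained in a subgroup generated by finitely many bicyclic units.
\item $\U(\OO_FG)$ is finitely generated if and only if $K_1(\OO_FG)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{local}, Theorem~\ref{ring} applies to $\Lambda=\OO_FG$. For (1), take $a$ as in Proposition~\ref{bicyclic}, and note that a finitely generated subgroup of $\mathcal B$ lies in a group generated by finitely many bicyclic units.
\end{proof}

\section{Examples}

The hypotheses simplify when the whole point group acts without fixed points.

\begin{corollary}\label{frobenius}
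Let a finite group $H$ act on $A=\Z^d$, $d\geq1$, such that no non-trivial element fixes a non-zero vector. If $|H|\geq d+3$, then $\U(\OO_F[A\rtimes H])$ is finitely generated for every number field $F$. The inequality holds whenever $\Q\otimes A$ is irreducible and $|H|$ is composite and different from $4$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{main} and Proposition~\ref{K1}. Let $p$ be the smallest prime divisor of $|H|$ and $C\leq H$ a subgroup of order $p$. If $\Q\otimes A$ is irreducible, then it is a submodule of $\Q H$ without non-zero $C$-fixed vectors. Hence $d\leq|H|-|H|/p$, and $|H|/p\geq3$.
\end{proof}

Table~\ref{table} lists some groups with finitely generated unit group. In the first six rows the point group is a subgroup of a division algebra and acts by multiplication on copies of the order it spans. These rows follow from Corollary~\ref{frobenius}, and $n=6$ in the first row gives the wallpaper group $p6$. The last row follows from Theorem~\ref{main}, applied to the rotation subgroup of the point group, and from the vanishing of the Whitehead groups of the wallpaper groups \cite{Pearson}.

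\begin{table}[ht]
\caption{Infinite groups $G$ with $\U(\OO_FG)$ finitely generated}\label{table}
\begin{tabular}{@{}llll@{}}\toprule
$G$ & Condition & $|H|$ & $F$\\\midrule
$\Z[\zeta_n]\rtimes C_n$ & $n\geq6$ composite & $n$ & any\\
$\Z^4\rtimes Q_8$ & & $8$ & any\\
$\Z^{4j}\rtimes\SL(2,3)$ & $1\leq j\leq5$ & $24$ & any\\
$\Z^{24j}\rtimes(Q_8\times C_7)$ & $1\leq j\leq2$ & $56$ & any\\
$\Z^{36}\rtimes(C_7\rtimes C_9)$ & & $63$ & any\\
$\Z^{8j}\rtimes\SL(2,5)$ & $1\leq j\leq14$ & $120$ & any\\
$p6m=\Z^2\rtimes D_{12}$ & & $6$ & $\Q$\\\bottomrule
\end{tabular}
\end{table}

All these unit groups contain free abelian groups of infinite rank, for instance $1+(1-h)\OO_FG\,\wt H$ for $1\neq h\in H$. So they are not arithmetic groups over $\Z$, and their finite generation is not a consequence of reduction theory.

Some lower bound on $|H|$ is necessary in Theorem~\ref{main}, as Mirowicz's example $D_\infty=\Z\rtimes C_2$ shows. We do not know whether $d+3$ is the best one. In particular, our method does not decide whether the unit groups of the integral group rings of $\Z[\zeta_3]\rtimes C_3$ and $\Z[\zeta_4]\rtimes C_4$ are finitely generated.

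\begin{thebibliography}{BCVG16}

\bibitem[BCVG16]{BCV} A.~B\"achle, M.~Caicedo and I.~Van Gelder, \emph{A classification of exceptional components in group algebras over abelian number fields}, J. Algebra Appl. \textbf{15} (2016).

\bibitem[BFL14]{BFL} A.~Bartels, F.~T. Farrell and W.~L\"uck, \emph{The Farrell--Jones conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. \textbf{27} (2014), 339--388.

\bibitem[Bas68]{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem[Car80]{Carter} D.~W. Carter, \emph{Lower $K$-theory of finite groups}, Comm. Algebra \textbf{8} (1980), 1927--1937.

\bibitem[CHR65]{CHR} S.~U. Chase, D.~K. Harrison and A.~Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. \textbf{52} (1965), 15--33.

\bibitem[CPT26]{CPT} T.~Chinburg, G.~Pappas and M.~J. Taylor, with an appendix by M.~Morrow, \emph{The Nil $K$-groups of finite groups}, arXiv:2609.13908.

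\bibitem[CS77]{CliffSehgal} G.~H. Cliff and S.~K. Sehgal, \emph{On the trace of an idempotent in a group ring}, Proc. Amer. Math. Soc. \textbf{62} (1977), 11--14.

\bibitem[GLL15]{GLL} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. \textbf{164} (2015), 1187--1270.

\bibitem[Gar21]{Gardam} G.~Gardam, \emph{A counterexample to the unit conjecture for group rings}, Ann. of Math. \textbf{194} (2021), 967--979.

\bibitem[Jes20]{Jespers} E.~Jespers, \emph{Structure of group rings and the group of units of integral group rings: an invitation}, arXiv:2008.11569.

\bibitem[JL93]{JespersLeal} E.~Jespers and G.~Leal, \emph{Generators of large subgroups of the unit group of integral group rings}, Manuscripta Math. \textbf{78} (1993), 303--315.

\bibitem[LR05]{LR} W.~L\"uck and H.~Reich, \emph{The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory}, Handbook of $K$-theory, Springer, 2005, 703--842.

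\bibitem[Mir91]{Mirowicz} M.~Mirowicz, \emph{Units in group rings of the infinite dihedral group}, Canad. Math. Bull. \textbf{34} (1991), 83--89.

\bibitem[Oli88]{Oliver} R.~Oliver, \emph{Whitehead groups of finite groups}, Cambridge University Press, 1988.

\bibitem[Pea98]{Pearson} K.~Pearson, \emph{Algebraic $K$-theory of two-dimensional crystallographic groups}, $K$-Theory \textbf{14} (1998), 265--280.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[RS91]{RitterSehgal} J.~Ritter and S.~K. Sehgal, \emph{Construction of units in integral group rings of finite nilpotent groups}, Trans. Amer. Math. Soc. \textbf{324} (1991), 603--621.

\bibitem[Seh93]{Sehgal} S.~K. Sehgal, \emph{Units in integral group rings}, Longman, 1993.

\bibitem[Sus77]{Suslin} A.~A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. \textbf{11} (1977), 221--238.

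\bibitem[Vas69]{Vaserstein69} L.~N. Vaserstein, \emph{On the stabilization of the general linear group over a ring}, Math. USSR Sb. \textbf{8} (1969), 383--400.

\bibitem[Vas81]{Vaserstein81} L.~N. Vaserstein, \emph{On the normal subgroups of $\GL_n$ over a ring}, Lecture Notes in Math. \textbf{854}, Springer, 1981, 456--465.

\bibitem[Wal78]{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. \textbf{108} (1978), 135--256.

\bibitem[Wie99]{Wiechecki} L.~Wiechecki, \emph{Finitely generated group ring units}, Proc. Amer. Math. Soc. \textbf{127} (1999), 51--55.

\end{thebibliography}

\end{document}
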